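\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\DeclareMathOperator{\supp}{supp}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short existence proof for MDEs with growth/decay]{A short existence proof for measure differential equations with a growth/decay term}
\author{Claude}
\date{Autonomous unpublished manuscript}

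\begin{abstract}
We give a short proof of the existence theorem of D\"ull, Gwiazda, Marciniak-Czochra and Skrzeczkowski for measure differential equations with a source and a nonlinear growth rate of arbitrary sign. Only time is discretized, and in each step a small fraction of the mass is kept at rest to absorb the decay. The resulting polygons are nonnegative and satisfy one exact identity, which yields both their compactness and the limit equation. The argument also works for merely continuous model functions. Under the additional condition introduced by these authors, it gives continuity with respect to initial data and the same solutions as their lattice scheme.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\noindent This note concerns the measure differential equation (MDE)
\begin{equation}\label{eq:MDE}
\dot\mu_t=V[\mu_t]\oplus c(\cdot,\mu_t)\,\mu_t\oplus s[\mu_t]
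\end{equation}
for a curve of finite nonnegative measures on $\R^d$. The measure vector field $V$ assigns to $\mu$ a joint distribution $V[\mu]$ of positions and velocities, $c$ is a growth rate of arbitrary sign, and $s[\mu]$ is a nonnegative source. The three effects are added in the weak formulation, see Definition~\ref{def:solution}.

\medskip
\noindent The conservative equation $\dot\mu_t=V[\mu_t]$ is due to Piccoli \cite{P}, and the source was added by Piccoli and Rossi \cite{PR}. Existence for the full equation \eqref{eq:MDE} was proved by D\"ull, Gwiazda, Marciniak-Czochra and Skrzeczkowski \cite{DGMS}. All three papers discretize time, space and velocity. In \cite{DGMS}, nonnegativity is secured by giving each moving particle an exponential weight, and the weak formulation is recovered through a separate chain of error estimates for each of its three terms. Some such precaution is needed. Adding the Euler increments of transport and decay, with velocity $v\neq0$ and rate $c=-1$, turns $\delta_0$ into the signed measure $\delta_{hv}-h\delta_0$.

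\medskip
\noindent Our observation is that it suffices to leave a little mass behind. If $|c|\le C_b$, we keep the fraction $hC_b$ of the mass at rest during a step of length $h$:
\begin{equation}\label{eq:intro}
\mu\ \longmapsto\ (1-hC_b)\,(x+hv)^{\#}V[\mu]+h\,\big(C_b+c(\cdot,\mu)\big)\mu+h\,s[\mu].
\end{equation}
For $hC_b\le1$ all three summands are nonnegative. Moreover, the growth and source terms enter exactly as they do in \eqref{eq:MDE}, with no cross terms involving the transport. The polygon through the iterates therefore satisfies the weak formulation itself, except that $\nabla f(x)\cdot v$ becomes a difference quotient and the time argument is rounded down. This identity gives a Lipschitz bound, and dominated convergence gives the equation. No lattices, exponential weights or consistency estimates are needed.

\medskip
\noindent Several ingredients are known. Polygons and compactness form the classical proof of Peano's theorem, and they are used for $\dot\mu_t=s[\mu_t]$ in \cite[Section 2.4]{PR}. For the conservative equation, the lattices were removed by Camilli, Cavagnari, De Maio and Piccoli \cite{CCDP}, who also compared their scheme with the lattice one. The step $(x+hv)^{\#}V[\mu]$ is also the basis of the theory of Cavagnari, Savar\'e and Sodini \cite{CSS}. Adding and subtracting a multiple of the identity is a standard way to obtain positivity, as in the uniformization of Markov chains \cite{J}. For a given Lipschitz velocity field, positivity under reaction terms of the present form is treated by Hille, Lyons and Muntean \cite{HLM}. Our contribution is the step \eqref{eq:intro} and the shorter proof that it permits.

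\section{Problem formulation and main results}

\noindent Let $\M^+(\R^n)$ be the set of finite nonnegative Borel measures on $\R^n$, and let $\M^+_c(\R^n)$ consist of those with compact support. We write $\pair{\mu}{f}=\int f\diff\mu$, denote push-forwards by $\#$, and let $B_\rho\subset\R^d$ be the closed ball of radius $\rho$ about the origin. The space $BL(\R^n)$ of bounded Lipschitz functions carries the norm $\|f\|_{BL}=\max\{\|f\|_\infty,\mathrm{Lip}(f)\}$. Distances between measures are always taken in the \textbf{flat norm}
\[
\|\mu\|=\sup\{\pair{\mu}{f}:\|f\|_{BL}\le1\}.
\]
For $\mu\ge0$ this is the total mass. We fix $T>0$. The following definition and assumptions are those of \cite{DGMS}.

\begin{definition}\label{def:solution}
A \textbf{solution} of \eqref{eq:MDE} with initial datum $\mu_0$ is a continuous curve $\mu_\bullet:[0,T]\to\M^+(\R^d)$ such that
\[
\pair{\mu_t-\mu_0}{f}=\int_0^t\Big(\pair{V[\mu_r]}{\nabla f(x)\cdot v}+\pair{\mu_r}{f\,c(\cdot,\mu_r)}+\pair{s[\mu_r]}{f}\Big)\diff r
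\]
whenever $f\in C_c^\infty(\R^d)$ and $t\in[0,T]$.
\end{definition}

\begin{assumption}\label{ass:main}
There are positive constants $C_S$, $C_F(\rho)$, $L$, $R$, $C_b$, $C_L$ such that the following hold for all $\mu,\nu\in\M^+(\R^d)$, $x,y\in\R^d$ and $\rho>0$.
\begin{itemize}
\item[\textbf{(V)}] The measure $V[\mu]\in\M^+(\R^d\times\R^d)$ has first marginal $\mu$, and
\begin{gather}
\sup_{(x,v)\in\supp V[\mu]}|v|\le C_S\Big(1+\sup_{(x,v)\in\supp V[\mu]}|x|\Big),\tag{$V_1$}\label{V1}\\
\|V[\mu]-V[\nu]\|\le C_F(\rho)\,\|\mu-\nu\|\quad\text{if }\supp\mu,\ \supp\nu\subset B_\rho.\tag{$V_2$}\label{V2}
\end{gather}
\item[\textbf{(S)}] The measure $s[\mu]$ belongs to $\M^+(\R^d)$, and
\begin{gather}
\|s[\mu]-s[\nu]\|\le L\,\|\mu-\nu\|,\tag{$S_1$}\label{S1}\\
\supp s[\mu]\subset B_R.\tag{$S_2$}\label{S2}
\end{gather}
\item[\textbf{(C)}] The function $c$ is real-valued, and
\begin{gather}
|c(x,\mu)|\le C_b,\tag{$C_1$}\label{C1}\\
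|c(x,\mu)-c(y,\nu)|\le C_L\big(|x-y|+\|\mu-\nu\|\big).\tag{$C_2$}\label{C2}
\end{gather}
\end{itemize}
\end{assumption}

\noindent The main result is the following statement, which is \cite[Theorem 2.5]{DGMS}.

\begin{theorem}[Existence of solutions]\label{thm:existence}
Under Assumption~\ref{ass:main}, equation \eqref{eq:MDE} has a solution for every initial datum $\mu_0\in\M_c^+(\R^d)$, and this solution is Lipschitz continuous in time.
\end{theorem}

\noindent The second result of \cite{DGMS} requires one more hypothesis. It concerns the transport step $P_h\mu=(x+hv)^{\#}V[\mu]$, that is,
\[
\pair{P_h\mu}{f}=\int_{\R^d\times\R^d}f(x+hv)\diff V[\mu](x,v).
\]

\begin{assumption}\label{ass:V3}
For each $\rho>0$ there is $C_H(\rho)\ge0$ such that, for $h\in[0,1]$,
\begin{equation}\tag{$V_3$}\label{V3}
\|P_h\mu-P_h\nu\|\le\big(1+C_H(\rho)h\big)\|\mu-\nu\|\quad\text{if }\supp\mu,\ \supp\nu\subset B_\rho.
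\end{equation}
\end{assumption}

\begin{theorem}[Continuity with respect to initial data]\label{thm:continuity}
Let Assumptions~\ref{ass:main} and~\ref{ass:V3} hold. Let $\mu_\bullet,\nu_\bullet$ be solutions with data $\mu_0,\nu_0\in\M^+_c(\R^d)$, obtained as limits along a common subsequence, either of the polygons of Section~\ref{sec:construction} or of the lattice approximations of \cite{DGMS}. Then
\begin{equation}\label{eq:stability}
\|\mu_t-\nu_t\|\le e^{Ct}\|\mu_0-\nu_0\|,\qquad t\in[0,T].
\end{equation}
The constant $C$ depends only on the model functions, on $T$, and on a bound for the masses and supports of $\mu_0,\nu_0$.
\end{theorem}

\noindent This is \cite[Theorem 2.8]{DGMS}, with the choice of solutions made explicit. The proof in \cite{DGMS} also concerns limits of approximations, and no uniqueness among all weak solutions is claimed.

\medskip
\noindent Section~\ref{sec:flat} recalls standard facts about the flat norm. Sections~\ref{sec:construction} and~\ref{sec:existence} contain the whole proof of Theorem~\ref{thm:existence}. Theorem~\ref{thm:continuity} is proved in Section~\ref{sec:continuity}, and Appendix~\ref{app:lattice} compares the polygons with the lattice approximations.

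\section{Compactness in the flat norm}\label{sec:flat}

\noindent We use the Arzel\`a--Ascoli theorem in the following form. A sequence of maps between two compact metric spaces with a common Lipschitz constant has a uniformly convergent subsequence, and the limit has the same Lipschitz bound. The next lemma is well known.

\begin{lemma}\label{lem:flat}
Let $Q\subset\R^n$ be compact, let $m>0$, and let $X$ be the set of nonnegative measures supported in $Q$ with mass at most $m$.
\begin{itemize}
\item[(i)] $X$ is compact in the flat norm.
\item[(ii)] If $\sigma_k\to\sigma$ in $X$ and $\varphi_k\to\varphi$ in $C(Q)$, then $\pair{\sigma_k}{\varphi_k}\to\pair{\sigma}{\varphi}$.
\end{itemize}
\end{lemma}

\begin{proof}
Elements of $X$ are functionals of norm at most $m$ on $C(Q)$. By the Riesz and Banach--Alaoglu theorems, every sequence in $X$ has a subsequence converging weakly$^*$ to an element of $X$. This convergence is uniform on relatively compact subsets of $C(Q)$, in particular on $\{f|_Q:\|f\|_{BL}\le1\}$, which gives (i). Statement (ii) is immediate when $\varphi_k=\varphi\in BL(\R^n)$. The general case follows from the mass bound, since the restrictions of such functions are dense in $C(Q)$.
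\end{proof}

\section{Construction of the approximate solutions}\label{sec:construction}

\noindent Let $N\ge C_b$ be an integer and $h=1/N$. We abbreviate $g[\mu]=c(\cdot,\mu)\mu+s[\mu]$ and write the step \eqref{eq:intro} as
\begin{equation}\label{eq:step}
F_N\mu=(1-hC_b)\,P_h\mu+h\,\big(C_b\,\mu+g[\mu]\big).
\end{equation}
By \eqref{C1}, $F_N$ maps $\M^+(\R^d)$ into itself. The \textbf{polygon} $\mu^N_\bullet$ starting at $\mu_0$ is the curve which equals $F_N^l\mu_0$ at time $lh$, $l=0,1,2,\dots$, and is affine between these times.

\medskip
\noindent Mass and support are controlled together by the sets
\[
\K_\rho=\{\mu\in\M^+(\R^d):\ \supp\mu\subset B_\rho,\ \|\mu\|\le\rho\}.
\]
They are convex, and compact by Lemma~\ref{lem:flat}. Put $a=\max\{2C_S,\ C_b+L+\|s[0]\|\}$.

\begin{lemma}\label{lem:bounds}
If $\rho\ge\max\{1,R\}$ and $\mu\in\K_\rho$, then
\begin{equation}\label{eq:bounds}
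\supp V[\mu]\subset B_\rho\times B_{a\rho},\qquad\|V[\mu]\|\le\rho,\qquad\|g[\mu]\|\le a\rho,
\end{equation}
and $F_N\mu\in\K_{(1+ah)\rho}$.
\end{lemma}

\begin{proof}
Since $V[\mu]$ has first marginal $\mu$, it has mass $\|\mu\|$ and $|x|\le\rho$ on its support. There \eqref{V1} gives $|v|\le C_S(1+\rho)\le a\rho$. By \eqref{C1} and \eqref{S1}, $\|g[\mu]\|\le C_b\rho+L\rho+\|s[0]\|\le a\rho$. Thus $P_h\mu$ is supported in $B_{(1+ah)\rho}$, while $\mu$ and $g[\mu]$ are supported in $B_\rho$ by \eqref{S2}. Finally, the mass of $F_N\mu$ is $\|\mu\|+h\pair{g[\mu]}{1}\le(1+ah)\rho$.
\end{proof}

\section{Proof of the existence theorem}\label{sec:existence}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Choose $\rho_0\ge\max\{1,R\}$ with $\mu_0\in\K_{\rho_0}$, and put $\rho=\rho_0e^{a(T+1)}$. Lemma~\ref{lem:bounds} and the inequality $(1+ah)^l\le e^{alh}$ show that $F_N^l\mu_0\in\K_\rho$ for $lh\le T+1$. By convexity, $\mu^N_t\in\K_\rho$ for all $t\in[0,T]$.

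\medskip
\noindent\underline{The identity.} Rearranging \eqref{eq:step} gives
\begin{equation}\label{eq:slope}
\frac{F_N\mu-\mu}{h}=(1-hC_b)\,\frac{P_h\mu-\mu}{h}+g[\mu].
\end{equation}
The slope of the polygon at a time $r$ between two nodes is \eqref{eq:slope} evaluated at the last vertex $\bar\mu^N_r=\mu^N_{h\lfloor r/h\rfloor}$. Since $V[\mu]$ has first marginal $\mu$, we obtain for every $f\in BL(\R^d)$
\begin{equation}\label{eq:identity}
\pair{\mu^N_t-\mu_0}{f}=\int_0^t\Big(\pair{V[\bar\mu^N_r]}{D_Nf}+\pair{g[\bar\mu^N_r]}{f}\Big)\diff r,
\end{equation}
where
\[
D_Nf(x,v)=(1-hC_b)\,\frac{f(x+hv)-f(x)}{h}.
\]

\medskip
\noindent\underline{Compactness.} We have $|D_Nf(x,v)|\le\|f\|_{BL}|v|$. By \eqref{eq:bounds}, the integrand in \eqref{eq:identity} is therefore bounded in absolute value by $2a\rho^2\|f\|_{BL}$. Hence the maps $\mu^N_\bullet:[0,T]\to\K_\rho$ are $2a\rho^2$-Lipschitz. By Arzel\`a--Ascoli, a subsequence converges uniformly to a Lipschitz curve $\mu_\bullet:[0,T]\to\K_\rho$. Along it $\bar\mu^N_r\to\mu_r$ for every $r$, because $\|\bar\mu^N_r-\mu^N_r\|\le2a\rho^2h$.

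\medskip
\noindent\underline{The limit.} Fix $f\in C_c^\infty(\R^d)$ and $r\in[0,T]$. By \eqref{V2} and \eqref{S1}, we have $V[\bar\mu^N_r]\to V[\mu_r]$ and $s[\bar\mu^N_r]\to s[\mu_r]$. By \eqref{C2}, $c(\cdot,\bar\mu^N_r)\to c(\cdot,\mu_r)$ uniformly on $B_\rho$. Since $\nabla f$ is uniformly continuous, $D_Nf\to\nabla f(x)\cdot v$ uniformly on $B_\rho\times B_{a\rho}$. By \eqref{eq:bounds} and Lemma~\ref{lem:flat}(ii), the integrand in \eqref{eq:identity} thus converges to
\[
\pair{V[\mu_r]}{\nabla f(x)\cdot v}+\pair{\mu_r}{f\,c(\cdot,\mu_r)}+\pair{s[\mu_r]}{f}.
\]
Dominated convergence turns \eqref{eq:identity} into the equation of Definition~\ref{def:solution}.
\end{proof}

\begin{remark}
The Lipschitz conditions were used only for continuity and for the growth of $s$. Thus \eqref{V2}, \eqref{S1} and \eqref{C2} may be replaced by the following: for every $\rho$, the maps $V$ and $s$ are continuous on $\K_\rho$ and $c$ is continuous on $\R^d\times\K_\rho$, and $\|s[\mu]\|\le L(1+\|\mu\|)$ for all $\mu$. The same proof applies with $a=\max\{2C_S,C_b+2L\}$, because $c$ is uniformly continuous on the compact set $B_\rho\times\K_\rho$.
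\end{remark}

\section{Continuity with respect to initial data}\label{sec:continuity}

\noindent From now on Assumptions~\ref{ass:main} and~\ref{ass:V3} are both in force. The additive form of \eqref{eq:step} gives a one-step estimate without a remainder.

\begin{lemma}\label{lem:lipschitz}
For $\mu,\nu\in\K_\rho$ we have $\|F_N\mu-F_N\nu\|\le(1+Ch)\|\mu-\nu\|$, where $C=C_H(\rho)+C_b+(1+\rho)C_L+L$.
\end{lemma}

\begin{proof}
If $\|f\|_{BL}\le1$, then $\|f\,c(\cdot,\mu)\|_{BL}\le C_b+C_L$. Therefore
\begin{align*}
\pair{g[\mu]-g[\nu]}{f}&=\pair{\mu-\nu}{f\,c(\cdot,\mu)}+\pair{\nu}{f\,(c(\cdot,\mu)-c(\cdot,\nu))}+\pair{s[\mu]-s[\nu]}{f}\\
&\le(C_b+C_L+\rho\,C_L+L)\,\|\mu-\nu\|.
\end{align*}
The remaining part of \eqref{eq:step} is the convex combination $(1-hC_b)P_h\mu+hC_b\,\mu$. By \eqref{V3}, it has Lipschitz constant at most $1+C_H(\rho)h$ on $\K_\rho$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:continuity}]
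Take $\rho_0$ and $\rho$ as in Section~\ref{sec:existence}, with $\mu_0,\nu_0\in\K_{\rho_0}$. For $t=lh+\tau\le T$ with $0\le\tau<h$, Lemma~\ref{lem:lipschitz} and affine interpolation give
\begin{equation}\label{eq:discrete stability}
\|\mu^N_t-\nu^N_t\|\le(1+C\tau)(1+Ch)^l\|\mu_0-\nu_0\|\le e^{Ct}\|\mu_0-\nu_0\|.
\end{equation}
Now let $N\to\infty$ along the common subsequence. By Proposition~\ref{prop:lattice}, the lattice approximations have the same limits as the polygons.
\end{proof}

\noindent One subsequence can be used for all initial data.

\begin{corollary}
There are maps $S_t:\M^+_c(\R^d)\to\M^+_c(\R^d)$, $t\ge0$, with $S_0=\mathrm{id}$ and $S_{t+r}=S_tS_r$, whose trajectories are Lipschitz solutions of \eqref{eq:MDE} satisfying \eqref{eq:stability} on every interval $[0,T]$.
\end{corollary}

\begin{proof}
Write $S^N_t\mu_0=\mu^N_t$. By Section~\ref{sec:existence} and \eqref{eq:discrete stability}, for each integer $n\ge\max\{1,R\}$ the maps $(t,\mu_0)\mapsto S^N_t\mu_0$ send $[0,n]\times\K_n$ into a fixed $\K_\rho$ and have a common Lipschitz constant. Arzel\`a--Ascoli and a diagonal argument give a subsequence converging uniformly on all these sets. The trajectories of the limit $S$ are Lipschitz solutions by Section~\ref{sec:existence}, and Theorem~\ref{thm:continuity} applies to them. For $r_N=h\lfloor r/h\rfloor$ we have $S^N_{t+r_N}=S^N_tS^N_{r_N}$, and this passes to the limit by uniform convergence.
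\end{proof}

\appendix

\section{Comparison with the lattice scheme}\label{app:lattice}

\noindent This appendix is needed only for the part of Theorem~\ref{thm:continuity} that refers to the scheme of \cite{DGMS}. Let $\hat x$ and $\hat v$ be obtained by rounding the coordinates of $x$ and $v$ down to $h^2\mathbb{Z}$ and $h\mathbb{Z}$, respectively. For $0\le\tau\le h$ define $\Lambda_\tau\mu$ by
\[
\pair{\Lambda_\tau\mu}{f}=\int f(\hat x+\tau\hat v)\,e^{\tau c(\hat x,\mu)}\diff V[\mu](x,v)+\tau\int f(\hat x)\diff s[\mu](x).
\]
The lattice approximation is given by $\lambda^N_0=\hat x^{\#}\mu_0$ and $\lambda^N_{lh+\tau}=\Lambda_\tau\lambda^N_{lh}$. In \cite{DGMS} both lattices are also truncated to $[-N,N]^d$. By the support bound below and \eqref{eq:bounds}, this has no effect for large $N$.

\begin{proposition}\label{prop:lattice}
Under Assumptions~\ref{ass:main} and~\ref{ass:V3}, for every $\mu_0\in\M^+_c(\R^d)$,
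\[
\sup_{t\in[0,T]}\|\lambda^N_t-\mu^N_t\|=O(1/N).
\]
\end{proposition}

\begin{proof}
Rounding moves $x+\tau v$ by at most $2\sqrt d\,h^2$, and $e^{hC_b}\le1+2hC_b$. As in Lemma~\ref{lem:bounds}, it follows that $\Lambda_\tau$ maps $\K_\rho$ into $\K_{(1+a'h)\rho}$ for all $\rho\ge\max\{1,R\}$, where $a'=2a+2\sqrt d$. Since $\lambda^N_0\in\K_{\rho_0+\sqrt d}$, both curves stay on $[0,T]$ in a set $\K_\rho$ independent of $N$.

\medskip
\noindent Uniformly for $\mu\in\K_\rho$, $\|f\|_{BL}\le1$ and $|v|\le a\rho$, we have $f(\hat x)=f(x)+O(h^2)$ and
\begin{align*}
f(\hat x+h\hat v)\,e^{hc(\hat x,\mu)}&=f(x+hv)\big(1+h\,c(x,\mu)\big)+O(h^2)\\
&=f(x+hv)+h\,f(x)\,c(x,\mu)+O(h^2).
\end{align*}
Hence $\Lambda_h\mu=P_h\mu+h\,g[\mu]+O(h^2)$ in the flat norm. On the other hand,
\[
F_N\mu=P_h\mu+h\,g[\mu]-hC_b\,(P_h\mu-\mu),\qquad\|P_h\mu-\mu\|\le a\rho^2h.
\]
Thus $\|\Lambda_h\mu-F_N\mu\|=O(h^2)$. By Lemma~\ref{lem:lipschitz}, the errors $e_l=\|\lambda^N_{lh}-\mu^N_{lh}\|$ satisfy $e_{l+1}\le(1+Ch)e_l+O(h^2)$. As $e_0=O(h^2)$, we get $e_l=O(h)$ for $lh\le T$. Within one time step each curve moves by $O(h)$: the polygon by its Lipschitz bound, and the lattice approximation because $f(\hat x+\tau\hat v)e^{\tau c(\hat x,\mu)}=f(x)+O(h)$ and $\tau\|s[\mu]\|=O(h)$.
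\end{proof}

\begin{thebibliography}{9}

\bibitem{CCDP}
F.~Camilli, G.~Cavagnari, R.~De~Maio, and B.~Piccoli.
\newblock Superposition principle and schemes for measure differential equations.
\newblock {\em Kinet. Relat. Models}, 14(1):89--113, 2021.

\bibitem{CSS}
G.~Cavagnari, G.~Savar\'e, and G.~E. Sodini.
\newblock Dissipative probability vector fields and generation of evolution semigroups in {W}asserstein spaces.
\newblock {\em Probab. Theory Related Fields}, 185:1087--1182, 2023.

\bibitem{DGMS}
C.~D\"ull, P.~Gwiazda, A.~Marciniak-Czochra, and J.~Skrzeczkowski.
\newblock Measure differential equation with a nonlinear growth/decay term.
\newblock {\em Nonlinear Anal. Real World Appl.}, 73:103917, 2023.
\newblock Theorem numbers refer to the preprint arXiv:2109.14987.

\bibitem{HLM}
S.~C. Hille, R.~Lyons, and A.~Muntean.
\newblock Invariance properties of the solution operator for measure-valued semilinear transport equations.
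\newblock {\em arXiv preprint arXiv:2501.18026}, 2025.

\bibitem{J}
A.~Jensen.
\newblock Markoff chains as an aid in the study of {M}arkoff processes.
\newblock {\em Skand. Aktuarietidskr.}, 36:87--91, 1953.

\bibitem{P}
B.~Piccoli.
\newblock Measure differential equations.
\newblock {\em Arch. Ration. Mech. Anal.}, 233(3):1289--1317, 2019.

\bibitem{PR}
B.~Piccoli and F.~Rossi.
\newblock Measure dynamics with probability vector fields and sources.
\newblock {\em Discrete Contin. Dyn. Syst.}, 39(11):6207--6230, 2019.

\end{thebibliography}

\end{document}
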